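\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\CAT}{\mathsf{CAT}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\E}{\mathrm{E}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Spectral gap for maps from $\RCD(K,N)$ to $\CAT(0)$ spaces]{Heat kernel estimate and spectral gap of sharp order for maps from $\RCD(K,N)$ spaces to $\CAT(0)$ spaces}
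\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the first eigenvalue of a compact $\RCD(K,N)$ space with the best constant in the Poincar\'e inequality for maps into $\CAT(0)$ spaces. The two agree for smooth targets. For general targets and $K=0$, we prove that their ratio is at most a universal multiple of $N$. Flat tori, and some simply connected flat orbifolds, attain this order. We also obtain dimension-free lower bounds in terms of the scalar spectrum, and the optimal order of the rate of convergence of the harmonic map heat flow.\\
The main step is a dimension-free bound on the mean square displacement of a $\CAT(0)$-valued map along Brownian motion. It comes from pairing the quadrilateral comparison in the target with the heat flow of one-forms on the source.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines, up to a universal factor, how much of the spectral gap of an $\RCD(0,N)$ space can be lost when functions are replaced by maps into a $\CAT(0)$ space. The answer is a factor $N$. Along the way we prove a heat kernel estimate for such maps, valid for every lower Ricci bound, whose constant depends neither on the dimension nor on the target.
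\medskip

The work of Eells-Sampson \cite{ES} has a local and a global side. Locally, a lower Ricci bound on the source and non-positive curvature of the target give gradient estimates. Globally, they make the heat flow deform any map into a harmonic one. Following Gromov-Schoen \cite{GS}, Korevaar-Schoen \cite{KS} and Zhang-Zhu \cite{ZZ}, the local side has been carried over to the synthetic setting. Mondino-Semola \cite{MS} and Gigli \cite{GigliLip} proved that harmonic maps from $\RCD(K,N)$ spaces to $\CAT(0)$ spaces are locally Lipschitz and satisfy a Bochner inequality. The parabolic counterpart is due to Han-Zhang-Zhu \cite{HZZ}; see also \cite{Gen,HW} for other recent progress.

We are concerned with the basic quantity on the global side. Let $(X,\dist,\meas)$ be a compact $\RCD(K,N)$ space with $\meas(X)=1$, diameter $D>0$ and Laplace eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$. Let $(Y,\dist_Y)$ be a complete $\CAT(0)$ space with more than one point. For a Sobolev map $u:X\to Y$ we set
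\[
\E(u):=\int_X|\di u|_{\HS}^2\di\meas\,,\qquad \Var(u):=\inf_{q\in Y}\int_X\dist_Y^2(u,q)\di\meas\,,
\]
and we define the \emph{non-linear spectral gap}
\[
\lambda_1(X,Y):=\inf\left\{\frac{\E(u)}{\Var(u)}\,:\,u\text{ non-constant}\right\}.
\]
Its discrete analogue is central in the harmonic map approach to fixed point theorems, see \cite{Wang,Gromov,IN}, and in the theory of expanders, see \cite{MN}.

Mapping an eigenfunction into a geodesic shows that $\lambda_1(X,Y)\le\lambda_1$. Equality holds if $Y$ is a Hadamard manifold, as one sees by composing with the inverse of the exponential map at the barycenter \cite{Wang}. Singular targets behave differently: Gromov \cite{Gromov} and Kondo \cite{Kondo} found expanders whose gap with respect to suitable $\CAT(0)$ cones tends to zero. These sources are negatively curved at large scales. It is natural to ask whether non-negative Ricci curvature restores the comparison. Our first result answers this question. Here and below $K^-:=\max\{-K,0\}$.

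\begin{theorem}[cf. Sections \ref{sec:gap} and \ref{sec:sharp}]\label{thm:main}
Let $X$ be a compact $\RCD(K,N)$ space, with $K\in\R$ and $1\le N<\infty$. For every $\CAT(0)$ space $Y$,
\begin{equation}\label{eq:main}
\lambda_1\le 435\,N\max\{\lambda_1(X,Y),K^-\}\,.
\end{equation}
For every integer $N\ge2$ there are a flat $N$-dimensional torus $X$ and a $\CAT(0)$ space $Y$ with
\[
\lambda_1\ge \frac{N}{300}\,\lambda_1(X,Y)\,.
\]
With another universal constant in place of $300$, the same holds for a simply connected $\RCD(0,N)$ space.
\end{theorem}

The term $K^-$ cannot be removed from \eqref{eq:main}, even for surfaces, see Remark \ref{rm:hyp}. The estimate follows from a dimension-free one. For $K=0$, it says that a small non-linear gap is always visible in the linear spectrum, in the form of exponentially many eigenvalues.

\begin{theorem}[cf. Section \ref{sec:gap}]\label{thm:free}
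Let $X$ be a compact $\RCD(K,N)$ space. For every $\CAT(0)$ space $Y$,
\begin{align}
\inf_{k\ge1}\frac{\lambda_k}{\log(k+1)}&\le 6\max\{\lambda_1(X,Y),K^-\}\,,\label{eq:free1}\\
\frac{\sqrt{\lambda_1}}{D}&\le 18\max\{\lambda_1(X,Y),K^-\}\,.\label{eq:free2}
\end{align}
\end{theorem}

Poincar\'e inequalities for metric-valued maps on doubling spaces are classical \cite{HKST}, with constants that depend on the doubling constant. The point here is the dependence on the dimension. For $K=0$ the product $\lambda_1D^2$ can be of order $N^2$. Hence even a dimension-free lower bound of order $D^{-2}$ would miss the conclusion of Theorem \ref{thm:main} by a factor $N$.

Both theorems rest on the following estimate, where $p_t$ is the heat kernel of $X$.

\begin{theorem}[cf. Theorem \ref{thm:key}]\label{thm:heat}
Let $X$ be a compact $\RCD(K,N)$ space, let $Y$ be a $\CAT(0)$ space and let $u:X\to Y$ be a Sobolev map. For every $t>0$,
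\begin{equation}\label{eq:heat}
\iint\dist_Y^2(u(x),u(y))\,p_t(x,y)\di\meas(x)\di\meas(y)\le 2\,\E(u)\int_0^te^{-Ks}\di s\,.
\end{equation}
\end{theorem}

For $Y=\R$, the bound $2t\E(u)$ follows from the spectral theorem and needs no curvature assumption. It is an instance of Markov type $2$ in the sense of Ball \cite{Ball}. The examples of \cite{Gromov,Kondo} show that $\CAT(0)$ spaces may have no non-trivial Markov type. By \eqref{eq:heat}, they nevertheless satisfy the Hilbertian inequality, with the same constant, along the Brownian motion of a space with non-negative Ricci curvature. For flat sources this is a form of the sub-partition estimate of \cite{KS}.

The scope of these results is narrower than that of the regularity theory recalled above, which they neither use nor improve. They settle one global quantitative question. The numerical constants in Theorems \ref{thm:main} and \ref{thm:free} are not optimal, and we do not obtain a two-sided formula for the gap of an individual space.

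\subsection*{Strategy of the proof}
Suppose for a moment that everything is smooth. Let $F(t)$ be the left-hand side of \eqref{eq:heat} and let $G(x,y):=\dist_Y^2(u(x),u(y))$. The time derivative of $p_t$ is minus the divergence, taken in both variables, of the heat kernel $h_t$ on one-forms. Two integrations by parts give
\[
F'(t)=-\iint\langle\nabla_x\nabla_yG,h_t\rangle\di\meas\di\meas\,.
\]
Each curvature assumption controls one factor. The quadrilateral comparison in $Y$ bounds the \emph{trace norm} of $\nabla_x\nabla_yG$ by $2|\di u|_{\HS}(x)|\di u|_{\HS}(y)$. The Ricci bound on $X$ bounds the \emph{operator norm} of $h_t$ by $e^{-Kt}p_t$. These norms are dual, so no dimensional constant appears.

Studying a function of two variables, and separating the roles of source and target in this way, follows \cite{Sturm05,ZZ,MS}. The formula for $F'$ is in the spirit of the covariance identities of Helffer-Sj\"ostrand \cite{HS}. In the non-smooth setting we never differentiate $G$ twice. We define its mixed derivative as a bilinear form on vector fields, and we read the formula as the trace of a product of Hilbert-Schmidt operators.

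By \eqref{eq:heat}, the non-linear Poincar\'e constant is controlled by the mixing time of the heat flow. We estimate the latter by standard scalar arguments, based on F.-Y.~Wang's Harnack inequality \cite{FYWang}. For the examples we apply the cone construction of \cite{Gromov,Kondo} to a lattice which has no short vectors and whose dual has none either. Such lattices were used by Khot-Naor \cite{KN} to show that flat tori embed poorly into Hilbert space.

\section{Preliminaries}

Throughout, $(X,\dist,\meas)$ is a compact $\RCD(K,N)$ space with full support, $\meas(X)=1$ and $D>0$. All $\CAT(0)$ spaces are complete. For a matrix $A$ we write $|A|$ for the Hilbert-Schmidt norm and $\|A\|$ for the operator norm.

\subsection{Heat flows on $\RCD(K,N)$ spaces}
We refer to \cite{Gigli18} for the calculus on $X$. There is an orthonormal basis $(\phi_k)_{k\ge0}$ of $L^2(X)$ with $\Delta\phi_k=-\lambda_k\phi_k$, and its span is dense in $W^{1,2}(X)$. For $t>0$ the heat flow $P_t$ has a bounded, symmetric Markov kernel $p_t=\sum_ke^{-\lambda_kt}\phi_k\otimes\phi_k$. We set
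\[
Z(t):=\sum_{k\ge1}e^{-\lambda_kt}<\infty\,,\qquad\text{so that}\qquad \iint(p_t-1)^2\di\meas\di\meas=Z(2t)\,.
\]

The tangent module has a constant dimension $n\le N$, the essential dimension of $X$ \cite{BS}. We fix a measurable orthonormal frame and identify both $L^2(TX)$ and $L^2(T^*X)$ with $L^2(X;\R^n)$. The heat flow of the Hodge Laplacian on one-forms was introduced in \cite{Gigli18}. The inequality below, of Hess-Schrader-Uhlenbrock type, is due to Braun \cite{Braun}.

\begin{theorem}\label{thm:hodge}
For every $t>0$ there is a bounded linear operator $H_t$ on $L^2(X;\R^n)$ such that, for all $f\in W^{1,2}(X)$ and $V\in L^2(X;\R^n)$,
\[
H_t\nabla f=\nabla P_tf\,,\qquad |H_tV|\le e^{-Kt}P_t|V|\quad\meas\text{-a.e.}
\]
\end{theorem}

We need two scalar inequalities. The first is Wang's Harnack inequality, proved for $\RCD(K,\infty)$ spaces in \cite{Li}. With the lower bound $-K^-$, and since $a/(1-e^{-a})\le1+a$ for $a>0$, it gives
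\begin{equation}\label{eq:harnack}
(P_tf(x))^2\le P_t(f^2)(y)\,\exp\left(\frac{\dist^2(x,y)}{2t}+K^-\dist^2(x,y)\right)
\end{equation}
for bounded $f$ and all $x,y\in X$. The second follows from the Bishop-Gromov inequality \cite{Sturm06} and $\sinh 2a\le2e^a\sinh a$:
\begin{equation}\label{eq:BG}
\meas(B_R(x))\le\exp\left(N+\tfrac12R\sqrt{NK^-}\right)\meas(B_{R/2}(x))\,.
\end{equation}

\subsection{Sobolev maps into $\CAT(0)$ spaces}
We use the Korevaar-Schoen space and energy as developed by Gigli-Tyulenev \cite{GT}, with the normalization
\[
\E(u)=(n+2)\lim_{r\downarrow0}\int_X\frac1{\meas(B_r(x))}\int_{B_r(x)}\frac{\dist_Y^2(u(x),u(y))}{r^2}\di\meas(y)\di\meas(x)\,.
\]
For $Y=\R$ this is $\int|\nabla u|^2\di\meas$. Composition with a $1$-Lipschitz map does not increase $\E$.

A Sobolev map has a differential $\di u$ which satisfies the chain rule \cite{GPS}. For $\CAT(0)$ targets, $V\mapsto|\di u(V)|^2$ is a pointwise quadratic form \cite{DGPS}, and its trace $|\di u|_{\HS}^2$ is the density of $\E(u)$ \cite[Proposition 6.7]{GT}. Taking the square root of this form, we obtain the following statement.

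\begin{proposition}\label{prop:A}
Let $u:X\to Y$ be a Sobolev map into a $\CAT(0)$ space. There is $A\in L^2(X;\R^{n\times n})$ with $|A|=|\di u|_{\HS}$ and the following property. If $\varphi:Y\to\R$ is Lipschitz, then $\varphi\circ u\in W^{1,2}(X)$ and, for every $V\in L^2(X;\R^n)$,
\begin{equation}\label{eq:chain}
|\nabla(\varphi\circ u)\cdot V|\le\Lip(\varphi)\,|AV|\quad\meas\text{-a.e.}
\end{equation}
In particular $\int|\nabla(\varphi\circ u)|^2\di\meas\le\Lip(\varphi)^2\,\E(u)$.
\end{proposition}

The infimum defining $\Var(u)$ is attained at a unique point $\bar u$, the barycenter. The variance inequality states that $\int\dist_Y^2(u,q)\di\meas\ge\Var(u)+\dist_Y^2(\bar u,q)$ for all $q\in Y$, see \cite{Sturm03}. Together with the triangle inequality it yields
\begin{equation}\label{eq:var}
2\Var(u)\le\iint\dist_Y^2(u(x),u(y))\di\meas(x)\di\meas(y)\le4\Var(u)\,.
\end{equation}

\section{Auxiliary results}

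We collect three elementary facts. The first is Reshetnyak's quadrilateral comparison (see \cite[Corollary 2.1.3]{KS} or \cite{Sturm03}), read as a Lipschitz bound.

\begin{lemma}\label{lemma:quad}
For all points $p,p',q,q'$ of a $\CAT(0)$ space,
\[
\left|\dist_Y^2(p,q)-\dist_Y^2(p,q')-\dist_Y^2(p',q)+\dist_Y^2(p',q')\right|\le2\,\dist_Y(p,p')\,\dist_Y(q,q')\,.
\]
Equivalently, $\frac12\dist_Y^2(\cdot,q)-\frac12\dist_Y^2(\cdot,q')$ is Lipschitz with constant at most $\dist_Y(q,q')$.
\end{lemma}

The second turns an integral bound on a bilinear form into a pointwise bound on its kernel. The same device is used in \cite{Braun} to construct the heat kernel on one-forms.

\begin{lemma}\label{lemma:kernel}
Let $A\in L^2(X;\R^{n\times n})$, let $\rho:X\times X\to[0,\infty)$ be bounded and Borel, and let $\beta$ be a bilinear form on $L^2(X;\R^n)$ such that
\[
|\beta(V,W)|\le\iint\rho(x,y)\,|A(x)V(x)|\,|A(y)W(y)|\di\meas(x)\di\meas(y)\,.
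\]
Then $\beta(V,W)=\iint V(x)\cdot b(x,y)W(y)\di\meas(x)\di\meas(y)$ for some $b\in L^2(X\times X;\R^{n\times n})$. Moreover, for a.e. $(x,y)$,
\begin{equation}\label{eq:kernel}
|v\cdot b(x,y)w|\le\rho(x,y)\,|A(x)v|\,|A(y)w|\qquad\text{for all }v,w\in\R^n\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $a:=1+|A|$ and $\nu:=a\meas$. Then $L^2(\meas)$ is a dense subspace of $L^1(\nu)$. The form $(f,g)\mapsto\beta(fe_i,ge_j)$ is bounded by $\sup\rho\,\|f\|_{L^1(\nu)}\|g\|_{L^1(\nu)}$. By the Dunford-Pettis theorem, it is given by integration of $f\otimes g$ against $c_{ij}\,\nu\otimes\nu$ for a bounded function $c_{ij}$. We set $b_{ij}(x,y):=c_{ij}(x,y)a(x)a(y)$, which belongs to $L^2(\meas\otimes\meas)$.

Fix $v,w\in\mathbb{Q}^n$ and test the assumption with $V=\chi_Sv$ and $W=\chi_{S'}w$. The two functions
\[
\rho(x,y)|A(x)v||A(y)w|\pm v\cdot b(x,y)w
\]
have non-negative integral over every Borel rectangle $S\times S'$. Finite disjoint unions of rectangles form an algebra that generates the product $\sigma$-algebra. Hence both functions are non-negative a.e., and \eqref{eq:kernel} follows by continuity in $v$ and $w$.
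\end{proof}

The third is the duality between the trace norm and the operator norm.

\begin{lemma}\label{lemma:trace}
Let $A,A',b,h\in\R^{n\times n}$ and assume that $|v\cdot bw|\le|Av||A'w|$ for all $v,w\in\R^n$. Then $|\tr(bh)|\le|A|\,|A'|\,\|h\|$.
\end{lemma}

\begin{proof}
The rule $(Av,A'w)\mapsto v\cdot bw$ is a well defined bilinear form, of norm at most one, on the product of the ranges of $A$ and $A'$. Extending it by orthogonal projection, we find $C$ with $\|C\|\le1$ and $b=A^{T}CA'$. Therefore $|\tr(bh)|\le|A|\,|CA'h|\le|A|\,|A'|\,\|h\|$.
\end{proof}

\section{The key heat kernel estimate}

In this section we prove Theorem \ref{thm:heat}, through a bound on the time derivative of
\[
F_u(t):=\iint\dist_Y^2(u(x),u(y))\,p_t(x,y)\di\meas(x)\di\meas(y)\,.
\]

\begin{theorem}\label{thm:key}
Let $Y$ be a $\CAT(0)$ space and let $u:X\to Y$ be a bounded Sobolev map. Then $F_u$ is smooth on $(0,\infty)$ and
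\begin{equation}\label{eq:key}
|F_u'(t)|\le2e^{-Kt}\int_X|\di u|_{\HS}\,P_t|\di u|_{\HS}\di\meas\le2e^{-Kt}\,\E(u)\,.
\end{equation}
\end{theorem}

\begin{proof}
We first construct the mixed derivative, then express $F_u'$ as a trace, and finally estimate the trace. Let $A$ be as in Proposition \ref{prop:A}.
\medskip

\textbf{Step 1.} Since $u$ is bounded, $\dist_Y^2(u(\cdot),q)\in W^{1,2}(X)$ for every $q\in Y$. Given $V\in L^2(X;\R^n)$, we define $\Psi_V:Y\to\R$ by
\[
\Psi_V(q):=\frac12\int_X\nabla\,\dist_Y^2(u(\cdot),q)\cdot V\di\meas\,.
\]
By Lemma \ref{lemma:quad} and \eqref{eq:chain},
\[
|\Psi_V(q)-\Psi_V(q')|\le\dist_Y(q,q')\int_X|AV|\di\meas\,.
\]
Thus $\Psi_V$ is Lipschitz, and we may set
\[
\beta(V,W):=-\int_X\nabla(\Psi_V\circ u)\cdot W\di\meas\,.
\]
This form is bilinear. A second application of \eqref{eq:chain} gives
\[
|\beta(V,W)|\le\int_X|AV|\di\meas\int_X|AW|\di\meas\,.
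\]
By Lemma \ref{lemma:kernel} with $\rho=1$, we have $\beta(V,W)=\int V\cdot BW\di\meas$ for a Hilbert-Schmidt operator $B$. Its kernel $b$ satisfies, for a.e. $(x,y)$,
\begin{equation}\label{eq:b}
|v\cdot b(x,y)w|\le|A(x)v|\,|A(y)w|\qquad\text{for all }v,w\in\R^n\,.
\end{equation}

By Theorem \ref{thm:hodge}, Lemma \ref{lemma:kernel} also applies to $(V,W)\mapsto\int V\cdot H_tW\di\meas$, with the identity matrix in place of $A$ and $\rho=e^{-Kt}p_t$. Hence $H_t$ is a Hilbert-Schmidt operator, and its kernel satisfies
\begin{equation}\label{eq:h}
\|h_t(x,y)\|\le e^{-Kt}p_t(x,y)\qquad\text{for a.e. }(x,y)\,.
\end{equation}

\textbf{Step 2.} The product $BH_t$ is of trace class. We claim that
\begin{equation}\label{eq:Ftrace}
F_u'(t)=2\tr(BH_t)\,.
\end{equation}
The numbers
\[
c_k:=\iint\dist_Y^2(u(x),u(y))\,\phi_k(x)\phi_k(y)\di\meas(x)\di\meas(y)
\]
are bounded, and $F_u(t)=\sum_{k\ge0}e^{-\lambda_kt}c_k$. As $Z$ is finite on $(0,\infty)$, the series can be differentiated term by term any number of times.

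For $k\ge1$ let $V_k:=\lambda_k^{-1/2}\nabla\phi_k$. These vector fields form an orthonormal basis of the closure $\mathcal G$ of $\{\nabla f:f\in W^{1,2}(X)\}$. They satisfy
\[
H_tV_k=e^{-\lambda_kt}V_k\,,\qquad\int_X\nabla f\cdot V_k\di\meas=\sqrt{\lambda_k}\int_Xf\phi_k\di\meas\quad\text{for }f\in W^{1,2}(X)\,.
\]
Using the second identity twice, we find $\beta(V_k,V_k)=-\frac12\lambda_kc_k$. If $V$ is orthogonal to $\mathcal G$, then $\Psi_V=0$, and so $\beta(V,\cdot)=0$. We complete $(V_k)$ to an orthonormal basis of $L^2(X;\R^n)$ and compute
\[
\tr(BH_t)=\sum_{k\ge1}\beta(V_k,H_tV_k)=-\frac12\sum_{k\ge1}\lambda_ke^{-\lambda_kt}c_k=\frac12F_u'(t)\,.
\]

\textbf{Step 3.} The trace of a product of two Hilbert-Schmidt operators is obtained by pairing their kernels:
\[
\tr(BH_t)=\iint\tr\big(b(x,y)h_t(y,x)\big)\di\meas(x)\di\meas(y)\,.
\]
By \eqref{eq:b}, \eqref{eq:h} and Lemma \ref{lemma:trace}, the integrand is at most $e^{-Kt}p_t(x,y)|A(x)||A(y)|$ in absolute value. With \eqref{eq:Ftrace} this gives the first inequality in \eqref{eq:key}. The second holds because $P_t$ is a contraction of $L^2(X)$.
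\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heat}]
We first check that $F_u(t)\to0$ as $t\downarrow0$. If $v$ takes finitely many values, on a partition $(S_i)$, then $F_v(t)$ is a linear combination of the integrals $\int\chi_{S_i}P_t\chi_{S_j}\di\meas$ with $i\ne j$. These tend to zero. Such maps are dense in $L^2(X,Y)$, and $F_u^{1/2}\le F_v^{1/2}+2\dist_{L^2}(u,v)$, so the same holds for $u$.

For bounded $u$ we obtain \eqref{eq:heat} by integrating \eqref{eq:key}. In general we compose $u$ with the nearest point projection onto a closed ball of radius $R$ in $Y$. The projection is $1$-Lipschitz, so it does not increase the energy. We then let $R\to\infty$ and use Fatou's lemma.
\end{proof}

\section{Spectral gap}\label{sec:gap}

We now prove Theorem \ref{thm:free} and the estimate \eqref{eq:main}. The first step is to replace the heat kernel in \eqref{eq:heat} by its limit. We do not need $p_t$ to be close to $1$ pointwise, because the error can be absorbed by the scalar Poincar\'e inequality.

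\begin{proposition}\label{prop:mix}
For every $\CAT(0)$ space $Y$ and every $t>0$,
\[
\frac1{\lambda_1(X,Y)}\le2\int_0^te^{-Ks}\di s+\frac1{\lambda_1}\left(\frac12+Z(2t)\right).
\]
\end{proposition}

\begin{proof}
Let $u:X\to Y$ be a Sobolev map. For $x\in X$, let $g_x:=\dist_Y(u(x),u(\cdot))$ and let $\bar g_x$ be its mean. By Proposition \ref{prop:A},
\[
\int_X(g_x-\bar g_x)^2\di\meas\le\frac{\E(u)}{\lambda_1}\,.
\]
We write
\[
\bar g_x=\int_Xg_x\,p_t(x,\cdot)\di\meas-\int_X(g_x-\bar g_x)(p_t(x,\cdot)-1)\di\meas
\]
and apply the Cauchy-Schwarz inequality to both terms. This gives
\[
\int_Xg_x^2\di\meas\le\frac{\E(u)}{\lambda_1}+2\int_Xg_x^2\,p_t(x,\cdot)\di\meas+\frac{2\E(u)}{\lambda_1}\int_X(p_t(x,\cdot)-1)^2\di\meas\,.
\]
Integrating in $x$ and using \eqref{eq:var}, we get $2\Var(u)\le2F_u(t)+(1+2Z(2t))\E(u)/\lambda_1$. The conclusion follows from Theorem \ref{thm:heat}.
\end{proof}

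\begin{proof}[Proof of Theorem \ref{thm:free}]
Let $\theta:=\inf_{k\ge1}\lambda_k/\log(k+1)$.
\medskip

\textbf{Step 1.} To prove \eqref{eq:free1} we may assume that $\theta>K^-$. We choose $t:=1/\theta$. Then
\[
\int_0^te^{-Ks}\di s\le\frac{e-1}{\theta}\,,\qquad Z(2t)\le\sum_{k\ge1}\frac1{(k+1)^2}<1\,,\qquad\frac1{\lambda_1}\le\frac1{\theta\log2}\,.
\]
Proposition \ref{prop:mix} gives $\theta/\lambda_1(X,Y)\le2(e-1)+\frac3{2\log2}<6$.
\medskip

\textbf{Step 2.} To prove \eqref{eq:free2} we may assume that $\sqrt{\lambda_1}/D\ge2K^-$. We now choose $t:=D/\sqrt{\lambda_1}$, so that
\[
\frac{D^2}{2t}+K^-D^2\le D\sqrt{\lambda_1}=\lambda_1t\,.
\]
Integrating \eqref{eq:harnack} in $y$, we get $(P_tf(x))^2\le e^{\lambda_1t}\|f\|_{L^2}^2$. The choice $f=p_t(x,\cdot)$ yields $\int p_t(x,\cdot)^2\di\meas\le e^{\lambda_1t}$. We integrate in $x$ and obtain, for every $k\ge1$,
\[
(k+1)e^{-2\lambda_kt}\le1+Z(2t)\le e^{\lambda_1t}\le e^{\lambda_kt}\,.
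\]
Hence $\log(k+1)\le3\lambda_kt$, that is,
\begin{equation}\label{eq:theta}
\frac{\sqrt{\lambda_1}}D\le3\theta\,.
\end{equation}
Together with \eqref{eq:free1}, this proves \eqref{eq:free2}.
\end{proof}

The dimension enters only through Cheng's upper bound for $\lambda_1$ \cite{Cheng}. We include a proof in order to keep track of the dependence on $N$.

\begin{lemma}\label{lemma:cheng}
It holds $\sqrt{\lambda_1}\le12N/D+\frac32\sqrt{NK^-}$.
\end{lemma}

\begin{proof}
Let $R:=D/2$, $L:=\lceil N+\frac12R\sqrt{NK^-}\rceil$ and $\delta:=R/(2L)$. Fix $x\in X$. By \eqref{eq:BG}, one of the radii $r=R/2+j\delta$, with $0\le j<L$, satisfies $\meas(B_{r+\delta}(x))\le e\,\meas(B_r(x))$. The function
\[
\min\{1,\delta^{-1}(r+\delta-\dist(x,\cdot))_+\}
\]
vanishes outside $B_R(x)$ and has Rayleigh quotient at most $(e-1)/\delta^2$. Two points at distance $D$ give two such functions, living on disjoint open balls. By the min-max principle, $\sqrt{\lambda_1}\le\sqrt{e-1}/\delta\le6L/D$. Finally, $L\le2N+\frac14D\sqrt{NK^-}$.
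\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
We multiply the inequality in Lemma \ref{lemma:cheng} by $\sqrt{\lambda_1}$ and use $\frac32\sqrt{NK^-\lambda_1}\le\frac12\lambda_1+\frac98NK^-$. This gives
\[
\lambda_1\le24N\frac{\sqrt{\lambda_1}}D+\frac94NK^-\,.
\]
By \eqref{eq:free2}, the right-hand side is at most $435N\max\{\lambda_1(X,Y),K^-\}$.
\end{proof}

\section{Sharpness and convergence of the heat flow}\label{sec:sharp}

In this section we construct the examples that complete the proof of Theorem \ref{thm:main}. We then turn to the harmonic map heat flow.

The Euclidean cone $C(W)$ over a metric space $W$ carries the distance
\[
\dist^2\big((r,x),(s,y)\big)=r^2+s^2-2rs\cos\min\{\dist_W(x,y),\pi\}\,.
\]
We use two standard facts, see \cite[II.3.14 and II.4.16]{BH}. First, $C(W)$ is $\CAT(0)$ if $W$ is $\CAT(1)$. Second, a compact length space which is locally $\CAT(1)$ and has no closed geodesic shorter than $2\pi$ is $\CAT(1)$.

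For a lattice $\Lambda\subset\R^N$, let $\ell(\Lambda)$ be the length of a shortest non-zero vector and let $\Lambda^*$ be the dual lattice. The first eigenvalue of $\R^N/\Lambda$ is $4\pi^2\ell(\Lambda^*)^2$. The next lemma is classical.

\begin{lemma}\label{lemma:lattice}
For all integers $N\ge2$ and all $\ell>0$ there is a lattice $\Lambda\subset\R^N$ with $\ell(\Lambda)=\ell$ and
\[
\lambda_1(\R^N/\Lambda)\ge\left(\frac{2\pi}{\ell}\right)^2\frac{N^2}{300}\,.
\]
\end{lemma}

\begin{proof}
The ball of radius $r:=\sqrt{N/(2\pi e)}$ has volume less than one. By Siegel's mean value theorem \cite{Siegel}, this volume is the expected number of non-zero points in the ball of a Haar-random lattice of covolume one. These points come in opposite pairs, so $\ell(\Lambda)<r$ with probability less than $1/2$. Duality preserves the Haar measure. Hence some lattice satisfies $\ell(\Lambda)\ell(\Lambda^*)\ge N/(2\pi e)$. This product is invariant under scaling, and $(2\pi e)^2<300$.
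\end{proof}

\begin{proposition}\label{prop:torus}
Let $\Lambda$ be given by Lemma \ref{lemma:lattice} with $\ell=2\pi$, let $X:=\R^N/\Lambda$ and let $Y:=C(X)$. Then $Y$ is $\CAT(0)$ and
\[
\lambda_1(X,Y)\le N\le\frac{300}N\lambda_1\,.
\]
\end{proposition}

\begin{proof}
The torus is flat and its closed geodesics have length at least $2\pi$. Thus $X$ is $\CAT(1)$ and $Y$ is $\CAT(0)$. Let $u(x):=(1,x)$. For nearby points, $\dist_Y(u(x),u(y))=2\sin(\dist(x,y)/2)$, so $\E(u)=N$. The translations of $X$ act on $Y$ by isometries and preserve the image of $\meas$ under $u$. They therefore fix the barycenter, which must be the vertex of the cone. Hence $\Var(u)=1$.
\end{proof}

For these tori, Lemma \ref{lemma:cheng} gives $\sqrt{\lambda_1}/D\ge\lambda_1/(12N)$. In view of \eqref{eq:theta}, both estimates of Theorem \ref{thm:free} are then sharp up to universal factors.

Next we show that the loss does not require a non-trivial fundamental group.

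\begin{proposition}\label{prop:orbifold}
Let $\Lambda$ be given by Lemma \ref{lemma:lattice} with $\ell=20\pi$, and let $X:=(\R^N/\Lambda)/\{\pm1\}$ carry the normalized volume. Then $X$ is a simply connected $\RCD(0,N)$ space, and there is a $\CAT(0)$ space $Y$ with
\[
\lambda_1(X,Y)\le2N\le\frac{6\cdot10^4}{N}\lambda_1\,.
\]
\end{proposition}

\begin{proof}
We have $X=\R^N/\Gamma$, where $\Gamma$ is generated by the point reflections centred at the points of $\frac12\Lambda$. As $\Gamma$ is generated by elements with fixed points, $X$ is simply connected \cite{Arm}. It is $\RCD(0,N)$, being the quotient of a flat torus by a finite group of isometries \cite{GKMS}. Its eigenfunctions lift to the torus, so $\lambda_1\ge N^2/(3\cdot10^4)$.
\medskip

\textbf{Step 1.} Let $\delta$ be the distance from $\frac12\Lambda$. Set $\Omega:=\{\delta\ge\pi\}\subset\R^N$ and $W:=\Omega/\Gamma$, with the length metric. The set $\Omega$ is the complement of a union of open balls of radius $\pi$ with disjoint closures. Every non-trivial element of $\Gamma$ moves every point of $\Omega$ by at least $2\pi$. Hence $W$ is a compact flat manifold with boundary, and the principal curvatures of its boundary have absolute value $1/\pi$. By \cite{ABB}, $W$ is locally $\CAT(\pi^{-2})$, and so locally $\CAT(1)$.

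A closed geodesic of $W$ lifts to a $C^1$ curve in $\Omega$ made of segments and of arcs of circles of radius $\pi$. If the lift is closed, its length is at least $2\pi^2$ by Fenchel's theorem. Otherwise it joins two distinct points of a $\Gamma$-orbit, and its length is at least $2\pi$. Thus $W$ is $\CAT(1)$ and $Y:=C(W)$ is $\CAT(0)$.
\medskip

\textbf{Step 2.} Let $\eta:=\min\{1,(\delta-\pi)_+\}$. We define $u:X\to Y$ by $u(x):=(\eta(x),x)$ on $W$, and we send the rest of $X$ to the vertex. This map is Lipschitz and $|\di u|_{\HS}^2=|\nabla\eta|^2+N\eta^2\le N+1$ a.e.

The open balls of radius $5\pi$ around $\frac12\Lambda$ are disjoint, and so are those of radius $10\pi$ around $\Lambda$. Since $N\ge2$,
\[
\meas(\{\eta<1\})\le\Big(\frac{\pi+1}{5\pi}\Big)^N\le\frac1{10}\,,\qquad \meas\otimes\meas(\{\dist<\pi\})\le\frac2{10^N}\le\frac1{50}\,.
\]
As $\dist_W\ge\dist$, we have $\dist_Y(u(x),u(y))=2$ on a set of pairs of measure at least $3/4$. By \eqref{eq:var}, $\Var(u)\ge3/4$. Therefore $\lambda_1(X,Y)\le\frac43(N+1)\le2N$.
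\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}\label{rm:hyp}
The term $K^-$ is needed in \eqref{eq:main}. Congruence covers of a compact arithmetic hyperbolic surface have $\lambda_1\ge3/16$ and arbitrarily large systole $\ell$, see \cite{Vig,BuS}. Given such a cover $X$, let $W$ be $X$ with distances multiplied by $2\pi/\ell$. Then $Y:=C(W)$ is $\CAT(0)$, and $u(x):=(1,x)$ has energy $8\pi^2/\ell^2$. A ball of radius $\ell/4$ in $X$ has at most a quarter of the area of the concentric embedded ball of radius $\ell/2$. Hence $\dist_Y^2(u(x),u(y))\ge2$ on a set of measure at least $3/4$, and $\Var(u)\ge3/8$ by \eqref{eq:var}. So $\lambda_1(X,Y)\to0$ as $\ell\to\infty$.
\end{remark}

The energy is convex and lower semicontinuous on the $\CAT(0)$ space $L^2(X,Y)$ \cite{GT}. The harmonic map heat flow $(u_t)$ is the gradient flow of $\E/2$, see \cite{Mayer,AGS}. It is continuous in $t$, and it is given by $u_t=\lim_{j}J_{t/j}^{\,j}u_0$, where $J_\tau v$ is the unique minimizer of $\E+\tau^{-1}\dist_{L^2}^2(\cdot,v)$. For $s\le t$ and every Sobolev map $v$ it satisfies
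\begin{equation}\label{eq:EVI}
\dist_{L^2}^2(u_t,v)+\int_s^t\E(u_r)\di r\le\dist_{L^2}^2(u_s,v)+(t-s)\E(v)\,.
\end{equation}

\begin{corollary}
Let $X$ be a compact $\RCD(0,N)$ space and let $Y$ be a $\CAT(0)$ space. The harmonic map heat flow of any Sobolev map $u_0:X\to Y$ satisfies
\[
\Var(u_t)\le\exp\left(-\frac{\lambda_1t}{435N}\right)\Var(u_0)\,.
\]
For the spaces of Proposition \ref{prop:torus} there is a non-constant $u_0$ such that $\Var(u_t)\ge\exp(-600\lambda_1t/N)\Var(u_0)$ for all $t\ge0$.
\end{corollary}

\begin{proof}
We apply \eqref{eq:EVI} to the constant map whose value is the barycenter of $u_s$, and get
\[
\Var(u_t)+\lambda_1(X,Y)\int_s^t\Var(u_r)\di r\le\Var(u_s)\qquad\text{for all }s\le t\,.
\]
The first assertion follows from Gronwall's lemma and \eqref{eq:main}.

For the second, let $v_r(x):=(r,x)$. By uniqueness, $J_\tau v_r$ is equivariant under the translations of the torus. It is therefore of the form $x\mapsto(r',x+a)$, for some $r'\ge0$ and $a\in X$. Such a map has energy $Nr'^2$. Its distance from $v_r$ is at least $|r-r'|$, with equality if $a=0$. Minimizing, we find $J_\tau v_r=v_{r/(1+N\tau)}$. Hence the flow starting at $v_1$ is $u_t=v_{e^{-Nt}}$, and $\Var(u_t)=e^{-2Nt}$. Since $2N\le600\lambda_1/N$, the proof is complete.
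\end{proof}

\end{document}
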